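\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\Sg}{\bar\Sigma}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Model-Independent Bounds on $1/M$ Corrections\\
to Baryonic Form Factors}

\bigskip\bigskip
{\bf Abstract}
\end{center}

{\small
The zero-recoil form factors for transitions between heavy baryons are studied
to order $1/m_Q$ without a quark model. For sextet baryons, the quark-model
formula of Cheng and Tseng amounts to setting a spin-dependent parameter $\Sg$
to zero and the Isgur-Wise function $\xi_2(1)$ to $1/2$. The large-$N_c$ limit
gives the same values, while heavy quark symmetry leaves both numbers free. We
find the exact region allowed for them by the three lowest moments of the
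small-velocity sum rules, and obtain two-sided bounds in closed form. In
particular, $\Sg$ is positive whenever the kinetic plus chromomagnetic matrix
element of the $\Omega_Q$ is below $\frac{96}{25}(2+\sqrt3)\Delta^2$, where
$\Delta$ is the gap to negative-parity states. Inputs estimated from hadron
masses give $0.08<\Sg<0.18$ GeV. The $1/m_Q$ correction to the
$\Omega_b\to\Omega_c$ form factor $F_1(1)$ is then 27--60\% smaller than in the
quark model. We also derive the optimal slope bound $\rho^2\ge3/5$, and optimal
upper bounds on the two helicity Isgur-Wise functions over the whole
semileptonic region. Hard-gluon corrections are neglected.}

\section*{I.~~Introduction}

The heavy quark effective theory (HQET) treats the two multiplets of
ground-state heavy baryons with unequal success. In an antitriplet baryon the
light cloud has spin zero. All six $\Lambda_b\to\Lambda_c$ form factors at
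$\omega\equiv v\cdot v'=1$ are then fixed to order $1/m_Q$ by the energy $\Lb$
of the cloud [1], and second-order and lattice results are available [2]. In a
sextet baryon the cloud has spin one. There are two Isgur-Wise functions,
$\xi_1$ and $\xi_2$, of which only the first is normalized [3], and several more
unknown functions enter at order $1/m_Q$ [4].

Cheng and Tseng [5] used the nonrelativistic quark model to fill this gap. Their
main result, Eq.~(22) of Ref.~[5], gives the zero-recoil form factors of both
multiplets in terms of $\Lb$ and the masses. It agrees with HQET for
antitriplets, thanks to an average of two momentum integrals which they left
unexplained. The calculation was later extended to spin-$\frac32$ daughters, and
it was noticed that it requires $\xi_2(1)=1/2$ [6]. Du and Liu [7] obtained the
same $1/m_Q$ corrections in the large-$N_c$ limit. Other calculations rely on
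quark models or three-point QCD sum rules [8]. None of these works limits how far
the true $1/m_Q$ corrections can lie from those of Ref.~[5].

Two kinds of model-independent inequality are known for sextets. Zero-recoil sum
rules bound the $1/m_Q^2$ terms in those amplitudes which have no $1/m_Q$
correction [9]. The Bjorken sum rule of Xu [10] gives, for
$\rho^2=-\xi_1'(1)$,
\begin{equation}
\rho^2\ge\tfrac13-\tfrac23\,\xi_2(1),\tag{1}
\end{equation}
which bounds neither quantity separately. Uraltsev [11] found two spin-dependent
sum rules for mesons and introduced the mesonic analogue of the parameter $\Sg$
used below. He remarked that a spin-one cloud obeys three sum rules constraining
$\rho^2$ and $\xi_2(1)$, but did not work them out.

Our aim is to replace the sextet formula of Ref.~[5] by one that holds in HQET,
and to bound the extra parameters in it from both sides. The tools are the sum
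rules of Voloshin, Bigi {\it et al.} and Uraltsev [11,12], and the Lorentz-group
description of the cloud, which Le Yaouanc, Oliver and Raynal developed for spins
$0$ and $\frac12$ [13]. Gap inequalities for the $\Lambda_b$ can be found in
Ref.~[14]. The new feature of spin one is that the equation of motion forbids a
quadrupole term in the Voloshin sum rule. This ties the three $P$-wave channels
together and makes the bounds strong.

In Sec.~II we derive the form factors and the bounds, and compare them with the
quark model. In Sec.~III we apply them to $\Omega_b\to\Omega_c^{(*)}$ and extend
the analysis to nonzero recoil. Sec.~IV contains our conclusions.

\section*{II.~~Baryonic Form Factors beyond the Quark Model}

\subsection*{2.1~~Form factors at zero recoil}

For the current $\bar q\gamma_\mu(1-\gamma_5)Q$, with both quarks heavy, we write
\begin{align}
\la B_f|V_\mu|B_i\ra&=\bar u_f(F_1\gamma_\mu+F_2v_\mu+F_3v'_\mu)u_i,\notag\\
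\la B_f|A_\mu|B_i\ra&=\bar u_f(G_1\gamma_\mu+G_2v_\mu+G_3v'_\mu)\gamma_5u_i,
\notag\\
\la B_f^*|V_\mu|B_i\ra&=\bar u_f^\lambda\big[v_\lambda(\bar F_1\gamma_\mu
+\bar F_2v_\mu+\bar F_3v'_\mu)+\bar F_4g_{\lambda\mu}\big]\gamma_5u_i,\notag\\
\la B_f^*|A_\mu|B_i\ra&=\bar u_f^\lambda\big[v_\lambda(\bar G_1\gamma_\mu
+\bar G_2v_\mu+\bar G_3v'_\mu)+\bar G_4g_{\lambda\mu}\big]u_i,\tag{2}
\end{align}
where $B_f^*$ has spin $\frac32$. We put $\ep_Q=1/2m_Q$, $\ep_q=1/2m_q$ and
$\ep_\pm=\ep_q\pm\ep_Q$. The parent is at rest and the daughter has rapidity
$\vec\tau$, so that $\omega=\cosh\tau$.

We work to zeroth order in hard-gluon corrections. In the heavy quark limit a
current matrix element is then a free-quark bilinear times an overlap of clouds,
and the clouds carry a unitary representation of the Lorentz group [13]. The
states $|n\ra$ at rest, of energy $\Lb_n$, form a complete set, and
\begin{equation}
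|n,v'\ra=e^{i\vec\tau\cdot\vec K}|n\ra,\qquad
[K^a,K^b]=-i\epsilon^{abc}S^c.\tag{3}
\end{equation}
Here $\vec S$ is the angular momentum of the cloud, and the boost generator
$\vec K$ is odd under parity. Let $P$ project on the ground multiplet, of energy
$\Lb$, and let $E$ be the operator with eigenvalues $\Lb_n-\Lb$. We define
\begin{equation}
M_k^{ab}=PK^aE^kK^bP,\qquad k=0,1,2,\tag{4}
\end{equation}
and take these moments to be finite, as is usual in the absence of hard gluons.

Let $\pi=iD$ and $\pi'=-i\overleftarrow D$ be the residual momenta of the initial
and final heavy quarks. Between $|n\ra$ and $\la m,v'|$, translation invariance
gives $\pi-\pi'=\Lb_nv-\Lb_mv'$. The equations of motion
$v\cdot\pi=v'\cdot\pi'=0$ therefore imply
\begin{equation}
-\vec v\,'\cdot\la m|e^{-i\vec\tau\cdot\vec K}\,\vec\pi|n\ra
=(\omega\Lb_n-\Lb_m)\la m|e^{-i\vec\tau\cdot\vec K}|n\ra.\tag{5}
\end{equation}
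The first order in $\vec\tau$ yields $\vec\pi P=-iE\vec KP$. The second order,
with both states in the ground multiplet, then yields
$\tau^a\tau^bM_1^{ab}=\frac12\Lb\tau^2$ as a matrix in the spin of the cloud.
The part of $M_1^{ab}$ symmetric in $a,b$ thus has no quadrupole term. By the
Wigner-Eckart theorem the antisymmetric part is proportional to $\vec S$, so
\begin{equation}
M_1^{ab}=\tfrac12\Lb\,\delta^{ab}+\Sg\,T^{ab},\qquad
T^{ab}\equiv-i\epsilon^{abc}S^c.\tag{6}
\end{equation}
This defines the real parameter $\Sg$. To first order in $\vec\tau$, the
ground-state transition element of $\pi^a$ is $-\tau^bM_1^{ba}$. Hence
\begin{equation}
\la\vec\pi\ra=-\tfrac12\Lb\,\vec\tau-i\Sg\,\vec\tau\times\vec S,\qquad
\la\vec\pi\,'\ra=\tfrac12\Lb\,\vec\tau-i\Sg\,\vec\tau\times\vec S.\tag{7}
\end{equation}

The $1/m$ terms in the Lagrangian do not contribute through first order in
$\vec\tau$. To see this, note that they add to a baryon state a vector of the
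same parity, orthogonal to the ground-state spin multiplet. Orthogonality
removes its contribution at $\vec\tau=0$, which is Luke's theorem [15]. Parity
removes the term linear in $\vec K$.

It remains to insert (7) in the lower components of the quark spinors. Set
$\vec a=\ep_Q\la\vec\pi\ra$ and
$\vec b=\frac12\vec\tau+\ep_q\la\vec\pi\,'\ra$, and let $\vec\sigma_Q$ act on the
heavy quark. Then $V^0=1$, $\vec A=\vec\sigma_Q$,
$\vec V=\vec a+\vec b+i\vec\sigma_Q\times(\vec b-\vec a)$ and
$A^0=\vec\sigma_Q\cdot(\vec a+\vec b)$. Explicitly,
\begin{align}
\vec V&=\tfrac12(1+\Lb\ep_-)\vec\tau
+\tfrac i2(1+\Lb\ep_+)\vec\sigma_Q\times\vec\tau
+i\Sg\ep_+\vec S\times\vec\tau
+\Sg\ep_-\vec\sigma_Q\times(\vec\tau\times\vec S),\notag\\
A^0&=\tfrac12(1+\Lb\ep_-)\vec\sigma_Q\cdot\vec\tau
-i\Sg\ep_+\vec\tau\cdot(\vec S\times\vec\sigma_Q).\tag{8}
\end{align}

Let $\frac12\vec\sigma=\vec S+\frac12\vec\sigma_Q$ be the spin of the parent.
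Between spin-$\frac12$ baryons $\vec\sigma_Q\to\eta\vec\sigma$, with $\eta=1$ for
antitriplets and $\eta=-\frac13$ for sextets. Eliminating $\vec S$ in favor of
$\vec\sigma$ and $\vec\sigma_Q$ gives
\[
\vec S\to\tfrac12(1-\eta)\vec\sigma,\qquad
\sigma_Q^aS^b\to\tfrac12(\eta-1)\delta^{ab}.
\]
To the same order, Eq.~(2) reads
\begin{gather*}
V^0=F_1+F_2+F_3,\qquad
\vec V=(\tfrac12F_1+F_3)\vec\tau+\tfrac i2F_1\vec\sigma\times\vec\tau,\\
\vec A=G_1\vec\sigma,\qquad
A^0=\tfrac12(G_1-G_2-G_3)\vec\sigma\cdot\vec\tau.
\end{gather*}
Comparing with (8), we find at $\omega=1$, up to terms of order $1/m^2$,
\begin{gather}
F_1=\eta+\big[\eta\Lb+(1-\eta)\Sg\big]\ep_+,\qquad
F_3-F_2=\big[\Lb-2(1-\eta)\Sg\big]\ep_-,\notag\\
F_1+F_2+F_3=1,\qquad G_1=\eta,\qquad G_2+G_3=-\eta\Lb\ep_-.\tag{9}
\end{gather}

For a spin-$\frac32$ daughter, let $\vec R$ be the transition spin formed from
the spatial components of $\bar u_f^\lambda$ at rest. The Rarita-Schwinger
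condition gives $\vec R\cdot\vec\sigma=0$ and $\vec R\times\vec\sigma=-i\vec R$.
With $c=2/\sqrt3$, whose sign is a phase convention, the projections are now
\[
\vec\sigma_Q\to c\vec R,\qquad \vec S\to-\tfrac12c\vec R,\qquad
\sigma_Q^aS^b\to c\,(R^a\sigma^b-\tfrac12R^b\sigma^a).
\]
Eq.~(2) reduces to $\vec A=\bar G_4\vec R$,
$A^0=\sum_i\bar G_i\,\vec R\cdot\vec\tau$ and
$\vec V=\bar F_1(\vec R\cdot\vec\tau)\vec\sigma
-\frac12\bar F_4\vec R(\vec\sigma\cdot\vec\tau)$. Therefore
\begin{gather}
\bar F_1=-\tfrac1{\sqrt3}\big[1+\Lb\ep_++\Sg(\ep_q-3\ep_Q)\big],\qquad
\bar F_4=-\tfrac2{\sqrt3}\big[1+\Lb\ep_+-2\Sg\ep_Q\big],\notag\\
\bar G_4=\tfrac2{\sqrt3},\qquad
\bar G_1+\bar G_2+\bar G_3=-\tfrac1{\sqrt3}\big[1-\Lb\ep_--3\Sg\ep_+\big].
\tag{10}
\end{gather}

Eqs.~(9) and (10) give every amplitude through first order in the recoil. The
remaining combinations of form factors multiply higher powers of $\tau$, as the
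slopes do. For a spin-$\frac12$ sextet daughter there is just one [3,6]:
\begin{equation}
G_2-G_3=\tfrac43\big[1-2\xi_2(1)\big]+O(1/m).\tag{11}
\end{equation}
So far we have only put the general analysis of Ref.~[4] in a convenient form.
The advantage is that Eq.~(6) identifies $\Sg$ as part of a positive matrix.

\subsection*{2.2~~Sum rules for a spin-one cloud}

For a sextet, $M_k$ is a rotationally invariant operator on
${\bf3}\otimes{\bf3}$, the product of the vector index and the spin of the
cloud. It is therefore a number on each subspace of total spin $j=0,1,2$. Call
these numbers $x_j$, $y_j$ and $z_j$ for $k=0$, 1 and 2. They are the moments
\begin{equation}
(x_j,\,y_j,\,z_j)=\int d\mu_j(E)\,(1,\,E,\,E^2)\tag{12}
\end{equation}
of three positive measures, which describe transitions to clouds of spin-parity
$j^-$. The operator $T$ is the scalar product of the two unit spins, with
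eigenvalues $-2,-1,1$ and ${\rm tr}\,T^2=12$. An invariant operator with
eigenvalues $m_j$ thus has
\begin{equation}
M^{aa}=\tfrac13(m_0+3m_1+5m_2),\qquad
\tfrac12(M^{ab}-M^{ba})=\tfrac1{12}(5m_2-3m_1-2m_0)\,T^{ab}.\tag{13}
\end{equation}

The overlap of two ground-state clouds with polarization vectors $e$ and $e'$ is
$e'^{*\mu}e^\nu(-g_{\mu\nu}\xi_1+v_\mu v'_\nu\xi_2)$. For helicities $\pm1$ and
$0$ it equals
\begin{equation}
\xi_T\equiv\la\pm1|e^{-i\tau K^3}|\pm1\ra=\xi_1,\qquad
\xi_L\equiv\la0|e^{-i\tau K^3}|0\ra=\omega\xi_1-(\omega^2-1)\xi_2.\tag{14}
\end{equation}
The two slopes are thus diagonal elements of $M_0^{33}$. Inserting the
Clebsch-Gordan coefficients, we have
\[
\rho^2=\tfrac12(x_1+x_2),\qquad \rho^2+2\xi_2(1)-1=\tfrac13(x_0+2x_2).
\]
By (3) the antisymmetric part of $M_0$ is $\frac12T$. This gives the spin-one
form of Uraltsev's sum rule,
\begin{equation}
5x_2-3x_1-2x_0=6.\tag{15}
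\end{equation}
We solve these three equations for the $x_j$, and read the $y_j$ from (6):
\begin{align}
x_0&=\rho^2+4\xi_2(1)-3,& x_1&=\rho^2-\xi_2(1),& x_2&=\rho^2+\xi_2(1),\notag\\
y_0&=\tfrac12\Lb-2\Sg,& y_1&=\tfrac12\Lb-\Sg,& y_2&=\tfrac12\Lb+\Sg.\tag{16}
\end{align}

The second moments are related to the masses. A sextet baryon of spin $J$ has
mass $m_Q+\Lb+\kappa_J/2m_Q+\cdots$, where
$\kappa_J=\la(\vec\sigma_Q\cdot\vec\pi)^2\ra$ is the sum of the kinetic and
chromomagnetic matrix elements. Since $P\pi^a\pi^bP=M_2^{ab}$, Eq.~(13) gives
\[
\kappa_J=\tfrac13(z_0+3z_1+5z_2)
+\tfrac16(5z_2-3z_1-2z_0)\,\vec\sigma_Q\cdot\vec S.
\]
With $\vec\sigma_Q\cdot\vec S=-2$ and $1$ for $J=\frac12$ and $\frac32$, this is
\begin{equation}
\kappa_{1/2}=z_0+2z_1,\qquad 2\kappa_{3/2}=z_1+5z_2.\tag{17}
\end{equation}

The positivity of $x_0$ and $x_1$ already implies
\begin{equation}
\tfrac14(3-\rho^2)\le\xi_2(1)\le\rho^2,\qquad\text{and hence}\qquad
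\rho^2\ge\tfrac35.\tag{18}
\end{equation}
The earlier bound (1) is the weaker statement $x_0+3x_1+5x_2\ge0$. At the
quark-model value $\xi_2(1)=\frac12$ it requires only $\rho^2\ge0$, whereas (18)
requires $\rho^2\ge1$. We show in Sec.~3.2 that (18) is optimal.

\subsection*{2.3~~Bounds on the $1/M$ corrections}

Suppose now that all negative-parity clouds lie at least $\Delta>0$ above the
ground multiplet. This applies to the $\Omega_Q$, the only sextet baryon which
decays weakly. Eq.~(12) gives $y_j\ge\Delta x_j$ and $x_jz_j\ge y_j^2$. Using
(17), we obtain
\begin{equation}
0\le\Delta x_j\le y_j,\qquad
\frac{y_0^2}{x_0}+\frac{2y_1^2}{x_1}\le\kappa_{1/2},\qquad
\frac{y_1^2}{x_1}+\frac{5y_2^2}{x_2}\le2\kappa_{3/2},\tag{19}
\end{equation}
where a term with $x_j=y_j=0$ is omitted. Through (16), these inequalities
define a bounded convex region for $(\Sg,\xi_2(1),\rho^2)$.

The sum rules contain no further information. Take any point at which (19) holds
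strictly. Choose $z_1$ slightly above $y_1^2/x_1$, and solve (17) for $z_0$ and
$z_2$. Then $x_jz_j>y_j^2$ in every channel. Put $e_j=y_j-\Delta x_j>0$ and
$d_j=z_j-2\Delta y_j+\Delta^2x_j$, so that $x_jd_j-e_j^2=x_jz_j-y_j^2>0$. The
measure with weight $e_j^2/d_j$ at $E=\Delta+d_j/e_j$ and weight
$x_j-e_j^2/d_j$ at $E=\Delta$ is positive and has the required moments.

We next extract explicit bounds from (19). The Cauchy-Schwarz inequality gives
$\kappa_{1/2}(2x_0+3x_1)\ge2(y_0+\sqrt3\,y_1)^2$, while (15) gives
$2x_0+3x_1\le5y_2/\Delta-6$. Similarly, $y_1^2/x_1\ge\Delta y_1$ and
$5x_2\le6+(2y_0+3y_1)/\Delta$. It follows that
\begin{align}
\kappa_{1/2}&\ge
\frac{2\Delta\big[\frac12(1+\sqrt3)\Lb-(2+\sqrt3)\Sg\big]^2}
{\frac52\Lb+5\Sg-6\Delta},\tag{20}\\
2\kappa_{3/2}&\ge\Delta\big(\tfrac12\Lb-\Sg\big)
+\frac{25\Delta\big(\frac12\Lb+\Sg\big)^2}{\frac52\Lb-7\Sg+6\Delta}.\tag{21}
\end{align}
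The conditions $x_2\ge\frac65$ and $y_0\ge0$ restrict $\Sg$ to
$\frac65\Delta-\frac12\Lb\le\Sg\le\frac14\Lb$. In this interval the right side
of (20) decreases with $\Sg$, so (20) is a lower bound on $\Sg$. The right side
of (21) increases for $\Sg\ge\frac12\Delta$, so (21) supplies an upper bound.

The sign of $\Sg$ can be decided without knowing $\Lb$. If $\Sg\le0$, then
$y_0,y_1\ge y_2$, and (20) gives
$\kappa_{1/2}\ge2\Delta(1+\sqrt3)^2y_2^2/(5y_2-6\Delta)$. Moreover
$y_2^2/(5y_2-6\Delta)\ge24\Delta/25$, because $(5y_2-12\Delta)^2\ge0$. Thus
\begin{equation}
\kappa_{1/2}<\tfrac{96}{25}(2+\sqrt3)\,\Delta^2\simeq14.3\,\Delta^2
\quad\Longrightarrow\quad\Sg>0.\tag{22}
\end{equation}
The constant is the best that the sum rules allow. It is reached at $\Sg=0$ with
one level in each channel, $y_j=\frac{12}5\Delta$ and
$(x_0,x_1,x_2)=\big(\frac32(\sqrt3-1),\,3-\sqrt3,\,\frac{12}5\big)$. Note that
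the proofs of (20) and (22) use the gap only in the $2^-$ channel.

To bound $\xi_2(1)$ we use two consequences of (16), namely
$5\xi_2(1)=3+x_0-x_1$ and $2y_1-y_0=\frac12\Lb$. Let
$k_\pm=\kappa_{1/2}\pm\frac12\Lb\Delta$. Inserting $x_1\le y_1/\Delta$ in (19)
gives $k_-\ge\Delta y_0+y_0^2/x_0$. With $\Delta y_0=tk_-$ and $0\le t<1$,
\[
x_1-x_0\le\frac{\Lb}{4\Delta}
+\frac{k_-}{\Delta^2}\Big(\frac t2-\frac{t^2}{1-t}\Big).
\]
Inserting $x_0\le y_0/\Delta$ instead gives $k_+\ge2\Delta y_1+2y_1^2/x_1$. With
$2\Delta y_1=tk_+$,
\[
x_0-x_1\le-\frac{\Lb}{2\Delta}
+\frac{k_+}{\Delta^2}\Big(t-\frac{t^2}{2(1-t)}\Big).
\]
In terms of $r=1-t$, the two brackets are
$\frac52-\frac32r-\frac1r\le\frac52-\sqrt6$ and
$2-\frac32r-\frac1{2r}\le2-\sqrt3$. Therefore
\begin{equation}
3-\frac{\Lb}{4\Delta}-\Big(\frac52-\sqrt6\Big)\frac{k_-}{\Delta^2}
\;\le\;5\,\xi_2(1)\;\le\;
3-\frac{\Lb}{2\Delta}+(2-\sqrt3)\frac{k_+}{\Delta^2}.\tag{23}
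\end{equation}
The bounds (19)--(23) on the parameters in (9)--(11) are our principal result.
Their only inputs are the gap and the coefficients of the $1/m_Q$ expansion of
the baryon masses.

\subsection*{2.4~~Comparison with the quark model}

At $\Sg=0$, Eq.~(9) reproduces Eq.~(22) of Ref.~[5] to first order in $1/m$, and
Eq.~(10) reproduces Ref.~[6] up to an overall phase.\footnote{In Eq.~(23) of the
preprint of Ref.~[5], the factor $1/m_q-1/m_Q$ in $F_2$ should read
$1/m_q+1/m_Q$, as follows from Eq.~(22) there. The symbol $\Sg$ in Ref.~[7]
denotes our $\Lb$.} The term in $\Sg$ is absent from that model because its
orbital wave function and its boost are both independent of the diquark spin.

Eq.~(7) also explains the average taken in Ref.~[5]. The overlap there has the
weight $\phi(\vec p_{12},\vec\ell\,')\phi(\vec p_{12},\vec\ell\,)$, where
$-\vec\ell$ is the momentum of $Q$ and $\vec\ell\,'-\vec\ell=-\Lb\vec\tau$. Since
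$\phi$ is even, this weight is invariant under
$(\vec p_{12},\vec\ell,\vec\ell\,')\to(-\vec p_{12},-\vec\ell\,',-\vec\ell\,)$.
The variable with zero mean is therefore $\vec\ell+\vec\ell\,'$. Dropping
$\vec\ell$ and dropping $\vec\ell\,'$ produce opposite errors, which cancel in
the average. The outcome, $\la\vec p_Q\ra=-\frac12\Lb\vec\tau$, is the first term
of (7). For antitriplets it is the only term, which is why the model agrees with
HQET in that case.

\section*{III.~~Applications}

\subsection*{3.1~~$\Omega_b\to\Omega_c^{(*)}$ at zero recoil}

We take $m_b=4.8$ GeV and $m_c=1.4$ GeV. The $\Omega_b$, $\Omega_c$ and
$\Omega_c^*$ masses are 6046, 2695 and 2766 MeV, and the spin-averaged $B$ and
$D$ masses are $\bar m_B=5313$ MeV and $\bar m_D=1973$ MeV [16]. To first order
in $1/m$,
\begin{align}
\kappa_{3/2}-\kappa_{1/2}&=2m_c(m_{\Omega_c^*}-m_{\Omega_c})
\simeq0.20~{\rm GeV}^2,\notag\\
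\kappa_{1/2}-\mu_\pi^2(B)&=
\big[(\bar m_B-\bar m_D)-(m_{\Omega_b}-m_{\Omega_c})\big]/\ep_-
\simeq-0.04~{\rm GeV}^2.\tag{24}
\end{align}
Inclusive $B$ decays give $\mu_\pi^2(B)\simeq0.45~{\rm GeV}^2$ for the kinetic
matrix element [17]. Hence $\kappa_{1/2}\simeq0.4~{\rm GeV}^2$ and
$\Lb\simeq1.2$ GeV. The estimate of $\kappa_{1/2}$ depends on the
renormalization scheme and omits $1/m_c^2$ terms, so we also consider larger
values, for which the bounds are weaker.

The lowest negative-parity threshold is $\Xi_Q\bar K$. It lies 0.22 GeV above the
spin-averaged $\Omega_c^{(*)}$ mass. For the $b$ quark it lies 0.23 GeV above, if
the hyperfine splitting scales as $1/m_Q$. The observed narrow excitations are
higher [16]. We assume that there is no unobserved negative-parity state below
threshold, and take $\Delta=0.23$ GeV.

By (22), the quark-model value $\Sg=0$ would need
$\kappa_{1/2}>0.75~{\rm GeV}^2$, nearly twice the above estimate. Table I shows
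the intervals obtained by substitution in (20), (21) and (23), together with the
form factors (9) and (10).

\medskip
{\small\noindent Table I. Allowed intervals at $\omega=1$, rounded outward, for
$\Lb=1.2$ GeV, $\Delta=0.23$ GeV and
$\kappa_{3/2}=\kappa_{1/2}+0.2~{\rm GeV}^2$. Form factors are truncated at order
$1/m$, and $F_2\simeq0.61$ in every row. The units of $\kappa_{1/2}$ and $\Sg$
are GeV$^2$ and GeV. The last row is the quark model [5,6] with the same masses.
\begin{center}\footnotesize
\begin{tabular}{|c||c|c||c|c|c|}\hline
$\kappa_{1/2}$&$\Sg$&$\xi_2(1)$&$-F_1$&$F_3$&
$-(\bar G_1+\bar G_2+\bar G_3)$\\ \hline
0.4&0.08--0.18&0.28--0.63&0.40--0.47&0.79--0.86&0.25--0.34\\
0.5&0.05--0.22&0.26--0.73&0.38--0.49&0.76--0.88&0.22--0.37\\
0.6&0.03--0.25&0.25--0.83&0.36--0.50&0.74--0.90&0.20--0.38\\ \hline
model&0&0.5&0.52&0.91&0.40\\ \hline
\end{tabular}
\end{center}}

We add two comments. (i) Although $\Sg$ is much smaller than $\Lb$, it enters
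$F_1=-\frac13[1+(\Lb-4\Sg)\ep_+]$ with a factor of four. In the first row it
removes between 27\% and 60\% of the quark-model correction. (ii) If all three
measures were concentrated at one energy $E_P$, Eqs.~(15)--(17) would give
\[
\Sg=\tfrac12E_P,\qquad\xi_2(1)=\tfrac12,\qquad
\kappa_{3/2}-\kappa_{1/2}=3E_P^2.
\]
The hyperfine splitting (24) would then imply $E_P=0.26$ GeV and $\Sg=0.13$ GeV.
The narrow $\Omega_b$ excitations lie 0.26--0.29 GeV above the spin-averaged
ground state, so this picture is plausible. It is an illustration only and is
not used in the bounds.

\subsection*{3.2~~Nonzero recoil}

Ref.~[5] continues the form factors away from $\omega=1$ with an assumed dipole.
In the heavy quark limit we can bound this dependence instead, by extending the
method of Ref.~[13] to spin one. Write $s=\sinh\tau$.

We use the classification of the irreducible unitary representations of the
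Lorentz group [13,18]. Spin one occurs, exactly once, in the principal series of
helicity $h=0$ or $1$ with a real label $p$, and in the supplementary series,
for which $h=0$ and $p$ is imaginary with $0<|p|<1$. It occurs in no other.
Decomposing the cloud into these representations gives
\begin{equation}
\xi_{L,T}(\omega)=\int d\nu(h,p)\,D_{L,T}^{h,p}(\omega),\tag{25}
\end{equation}
where $\nu$ is a probability measure and $D_{L,T}$ are the matrix elements (14)
in an irreducible representation. In $D_T$ we average over helicities $\pm1$,
which parity permits.

The principal series acts on functions of helicity $h$ on the sphere. The
spin-one states are the Wigner functions $d^1_{\lambda h}(\theta)$. The boost
multiplies a function by $e^{(ip-1)x}$, where $e^x=\omega-s\cos\theta$, and
replaces $\theta$ by $\theta'$, where $e^{-x}=\omega+s\cos\theta'$. The diagonal
matrix element is therefore
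$\frac3{2s}\int_{-\tau}^\tau dx\,e^{ipx}d^1_{\lambda h}(\theta)
d^1_{\lambda h}(\theta')$. Using
\[
s^2\cos\theta\cos\theta'=2\omega\cosh x-\omega^2-1,\qquad
s^2\sin\theta\sin\theta'=2(\omega-\cosh x),
\]
we obtain
\begin{equation}
D^{h,p}_{L,T}=\frac3{s^3}\int_0^\tau dx\,W^h_{L,T}(x)\cos px,\tag{26}
\end{equation}
with
\[
W_T^0=W_L^1=\omega-\cosh x,\qquad W_T^1=\tfrac12(\omega\cosh x-1),\qquad
W_L^0=s^2-2\omega W_T^0.
\]
Eq.~(26) also holds in the supplementary series. For $h=0$ the spin-one states
are obtained by applying $\sqrt{3/(1+p^2)}\,\vec K$ to the scalar state. Their
matrix elements are thus derivatives of the scalar overlap, which is
$\varphi(\tau)=\sin p\tau/(p\sinh\tau)$ in both series [13].

Expanding (26) to order $\tau^2$ gives $(x_0,x_1)=(1+p^2,0)$ for $h=0$ and
$(0,\frac12p^2)$ for $h=1$. Direct sums of representations fill the quadrant
$x_0,x_1\ge0$. This proves that (18) is optimal among unitary representations.

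We now show that
\begin{align}
|\xi_T|&\le U_T\equiv\frac{3(\omega s-\tau)}{2s^3}
&&\text{for all }\omega\ge1,\notag\\
\xi_L&\le U_L\equiv\frac{3(\omega\tau-s)}{s^3}
&&\text{for }1\le\omega\le\tfrac32.\tag{27}
\end{align}
By (25) it suffices to treat each $D^{h,p}$. Direct integration shows that
$D_{L,T}=U_{L,T}$ both for $(h,p)=(1,0)$ and in the limit $(h,p)\to(0,i)$. The
kernels $W_T^1$, $W_L^1$ and $W_T^0$ are nonnegative. We have $|\cos px|\le1$
for $h=1$ and $|\cos px|\le\cosh x$ for $h=0$, which settles these three cases.

There remains $D_L$ for $h=0$. An integration by parts gives
\[
D_L=3\varphi(\tau)-2\omega D_T,\qquad
D_T=\frac3{s^3}\int_0^\tau dt\,\varphi(t)\sinh^2t,
\]
and $U_{L,T}$ correspond to $\varphi=1$. If $p$ is imaginary, or if
$0\le p\tau\le\pi$, then $\varphi$ decreases on $[0,\tau]$. In that case
\[
U_L-D_L\ge[1-\varphi(\tau)](3-2\omega U_T)=[1-\varphi(\tau)]\,U_L\ge0.
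\]
For $\alpha=p\tau>\pi$ we evaluate the integral and find
\[
D_L=A\sin\alpha+B\cos\alpha,\qquad
A=\frac3{ps}\Big[1-\frac{2\omega^2}{(1+p^2)s^2}\Big],\qquad
B=\frac{6\omega}{(1+p^2)s^2}.
\]
Since $ps\ge\alpha$ and $\omega\le\frac32$, we have $0\le A\le3/\alpha$ and
$0\le B\le9/\alpha^2$. Hence $D_L\le0$ for $\pi<\alpha\le\frac32\pi$, and
$D_L\le4/\pi^2$ for $\frac32\pi\le\alpha\le2\pi$. For $\alpha\ge2\pi$ we have
$D_L\le\sqrt{A^2+B^2}<0.53$. On the other hand,
$\omega\tau-s=\int_0^\tau t\sinh t\,dt\ge\tau^3/3$, so that
$U_L\ge(\tau/s)^3>0.63$. This proves (27). The representation $(h,p)=(1,0)$
saturates both bounds at once.

The gap supplies bounds from below. By (16) and (19), each of the two slopes
$\frac12(x_1+x_2)$ and $\frac13(x_0+2x_2)$ is at most $\Lb/2\Delta$. These slopes
are the variances of $K^3$ in the helicity states. The Mandelstam-Tamm inequality
[19] states that $|\la e^{-i\tau K}\ra|\ge\cos(\tau\,\delta K)$ for
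$\tau\,\delta K\le\pi/2$, where $\delta K$ is the standard deviation of $K$.
Since $\xi_{L,T}$ are real and continuous,
\begin{equation}
\xi_{L,T}(\omega)\ge\cos\Big(\tau\sqrt{\Lb/2\Delta}\Big)
\qquad\text{for}\quad\tau\sqrt{\Lb/2\Delta}\le\pi/2.\tag{28}
\end{equation}

The decay $\Omega_b\to\Omega_c\ell\bar\nu$ extends to $\omega\simeq1.345$. With
the inputs of Sec.~3.1, Eqs.~(27) and (28) cover the whole of this region. At its
endpoint they give $0.26<\xi_T<0.83$ and $0.26<\xi_L<0.78$. The probability
$\frac13(\xi_L^2+2\xi_T^2)$ that the cloud stays in its ground state is then at
most 0.66. The Bjorken sum rule [10] bounds the same quantity by 1.

\section*{IV.~~Conclusions and discussion}

Through first order in the recoil, the $1/m_Q$ corrections to sextet transitions
depend on one parameter, $\Sg$, besides $\Lb$. The quark model of Ref.~[5] and
the large-$N_c$ limit both omit it. We have found the exact region (19) which the
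three lowest moments of the sum rules allow for $\Sg$, $\xi_2(1)$ and $\rho^2$.
For inputs estimated from the $\Omega_Q$ spectrum, the bounds are compatible with
the quark-model value $\xi_2(1)=\frac12$ but exclude $\Sg=0$. We have also
replaced the Bjorken bounds on the sextet Isgur-Wise functions by the optimal
bounds (18) and (27).

These results have several limitations. Both quarks must be heavy, so we say
nothing about the heavy-to-light transitions of Ref.~[5]. The combination
$G_2-G_3$ and the recoil dependence are bounded only in the heavy quark limit.
Hard gluons make the spin-independent moments depend on a cutoff and add
$O(\alpha_s)$ terms, which we have not computed. Table I depends on the stated
inputs, and for charm the omitted $1/m^2$ terms in the form factors may be
comparable to the effect of $\Sg$.

Eq.~(7) expresses $\Sg$ as the matrix element of a local operator. A lattice
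calculation of that matrix element, or of the quark-mass dependence of $F_1(1)$
in $\Omega_b\to\Omega_c$, would test the bounds directly.

\bigskip
\centerline{\bf REFERENCES}
\begin{enumerate}
\item H. Georgi, B. Grinstein, and M.B. Wise, {\sl Phys. Lett.} {\bf B252}, 456
(1990).
\item A.F. Falk and M. Neubert, {\sl Phys. Rev.} {\bf D47}, 2982 (1993);
W. Detmold, C. Lehner, and S. Meinel, {\sl Phys. Rev.} {\bf D92}, 034503 (2015).
\item N. Isgur and M.B. Wise, {\sl Nucl. Phys.} {\bf B348}, 276 (1991);
H. Georgi, {\sl ibid.} {\bf B348}, 293 (1991).
\item C.G. Boyd and D.E. Brahm, {\sl Phys. Lett.} {\bf B254}, 468 (1991).
\item H.Y. Cheng and B. Tseng, {\sl Phys. Rev.} {\bf D53}, 1457 (1996),
hep-ph/9502391.
\item H.Y. Cheng, {\sl Phys. Rev.} {\bf D56}, 2799 (1997), hep-ph/9612223.
\item M.K. Du and C. Liu, arXiv:1305.1757. For the leading order, see C.K. Chow,
{\sl Phys. Rev.} {\bf D51}, 1224 (1995).
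\item D. Ebert, R.N. Faustov, and V.O. Galkin, {\sl Phys. Rev.} {\bf D73},
094002 (2006); M. Pervin, W. Roberts, and S. Capstick, nucl-th/0603061; J. Lu,
G.L. Yu, D.Y. Chen, Z.G. Wang, and B. Wu, arXiv:2602.04311.
\item J.G. K\"orner, K. Melnikov, and O. Yakovlev, hep-ph/9409259.
\item Q.P. Xu, hep-ph/9305349.
\item N. Uraltsev, {\sl Phys. Lett.} {\bf B501}, 86 (2001), hep-ph/0011124.
\item M.B. Voloshin, {\sl Phys. Rev.} {\bf D46}, 3062 (1992); I.I. Bigi,
M. Shifman, N.G. Uraltsev, and A. Vainshtein, {\sl Phys. Rev.} {\bf D52}, 196
(1995).
\item A. Le Yaouanc, L. Oliver, and J.-C. Raynal, arXiv:0904.1942 and
arXiv:1407.1001.
\item A.K. Leibovich and I.W. Stewart, {\sl Phys. Rev.} {\bf D57}, 5620 (1998).
\item M. Luke, {\sl Phys. Lett.} {\bf B252}, 447 (1990).
\item Particle Data Group, S. Navas {\it et al.}, {\sl Phys. Rev.} {\bf D110},
030001 (2024).
\item G. Finauri and P. Gambino, {\sl JHEP} {\bf 02}, 206 (2024).
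\item M.A. Naimark, {\sl Linear Representations of the Lorentz Group}
(Pergamon, Oxford, 1964).
\item L. Mandelstam and I. Tamm, {\sl J. Phys. (USSR)} {\bf 9}, 249 (1945).
\end{enumerate}

\end{document}
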